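\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,graphicx,cite,hyperref}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Lb}{\Lambda_b}
\allowdisplaybreaks

\begin{document}

\begin{center}
\textbf{\Large Two-sided bounds on lepton flavor violation\\[0.3em]
in $\Lb\to\Lambda\ell_i\ell_j$ and $\Lb\to n\ell_i\ell_j$ decays}
\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the lepton flavor violating (LFV) branching fractions of $\Lb\to\Lambda\ell_i\ell_j$ and $\Lb\to n\ell_i\ell_j$ lie between two linear combinations of meson branching fractions, for arbitrary complex (axial-)vector and (pseudo)scalar couplings. The optimal coefficients are obtained in closed form. With central form factors, $\Br(\Lb\to\Lambda\ell\tau)$ never differs from $0.49\,\Br(B^+\to K^+\ell\tau)+0.77\,\Br(B^0\to K^{\ast0}\ell\tau)$ by more than $9\%$. Linearity allows the meson searches to be combined statistically, which gives $\Br(\Lb\to\Lambda\mu\tau)<1.9\,(2.3)\times10^{-5}$ at $90\,(95)\%$~CL, against the previous $95\%$~CL bound of $3.8\times10^{-5}$. We also find $\Br(\Lb\to\Lambda e\tau)<1.5\times10^{-5}$ and $\Br(\Lb\to ne\mu)<7.3\times10^{-6}$ at $90\%$~CL, for which no bound valid for arbitrary couplings had been given. The modes $\Lb\to n\ell\tau$ are bounded with the help of Drell-Yan data.
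\end{abstract}

\section{Introduction}
\label{sec:intro}

The decays $b\to q\ell_i\ell_j$, with $q=d,s$ and $i\neq j$, do not occur in the Standard Model, and the list of meson channels in which they have been sought keeps growing. Recent additions are $B_s\to\phi\mu\tau$~\cite{LHCbphi}, $B^0\to K^{\ast0}e\tau$~\cite{LHCbKstaue} and the first LHC search for $B^+\to\pi^+e\mu$~\cite{LHCbpi}. The same operators induce baryon decays, whose rates were computed in Refs.~\cite{Das,BRV}. To plan or interpret a baryon search one needs to know how much freedom the meson data leave.

For particular sets of couplings this question was studied in Ref.~\cite{BRV}. Be\v{c}irevi\'c, Jaffredo, Pinheiro and Sumensari~\cite{BJPS} let all the (axial-)vector and (pseudo)scalar couplings vary, and maximized the baryon rate subject to the $95\%$~CL limits on $B_s\to\ell_i\ell_j$ and $B\to K^{(\ast)}\ell_i\ell_j$. Summed over lepton charges, their tabulated results are $\Br(\Lb\to\Lambda\mu\tau)\lesssim3.8\times10^{-5}$ and $\Br(\Lb\to\Lambda e\mu)\lesssim1.4\times10^{-8}$.\footnote{For the $\mu\tau$ mode their abstract quotes $4\times10^{-5}$ and their conclusions $3.6\times10^{-5}$.} To our knowledge these remain the best bounds of this generality. They leave the other four channels open and say nothing about how small the baryon rate can be. They also allow every meson mode to sit at its upper limit at once, which the data disfavor.

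A separate line of work concerns baryon-meson sum rules. These were found in $b\to c\tau\nu$~\cite{Blanke} and extended to $b\to u\tau\nu$~\cite{Duan}, in both cases with a remainder that depends on the couplings. For $b\to s\nu\bar\nu$ with left-handed neutrinos the sum rule~\cite{Lee} is exact~\cite{KMS}, because only two combinations of couplings enter~\cite{Iguro}. That argument fails once scalar operators and lepton masses are present.

In this paper we replace the sum rule by a pair of sharp linear inequalities, which hold for all couplings and have no remainder. The tool is a generalized eigenvalue problem, as used in Ref.~\cite{DFPS} to bound meson decays by a single Drell-Yan constraint. Parity reduces our problem, which has two constraints, to a sequence of quadratic equations. The lower inequality turns the indirect bound into a prediction, and the upper one leads to stronger limits.

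We fix the notation in Sec.~\ref{sec:eft} and derive the structure of the rates in Sec.~\ref{sec:mesons}. The inequalities are proved and evaluated in Sec.~\ref{sec:baryons} and compared with data in Sec.~\ref{sec:bounds}. We conclude in Sec.~\ref{sec:conclusion}.

\section{Effective theory}
\label{sec:eft}

We use the operator basis of Ref.~\cite{BJPS}. It omits tensor operators, which the Standard Model effective theory (SMEFT) does not generate at dimension six~\cite{Alonso}. In terms of $C_k^\pm=C_k\pm C_k'$, the Hamiltonian for $b\to q\ell_i^-\ell_j^+$ is
\begin{equation}
\label{eq:H}
\mathcal H=-\frac{G_F\alpha_{\rm em}}{2\sqrt2\,\pi}V_{tb}V_{tq}^\ast\sum_{\sigma=\pm}\Big[J^\sigma_\mu\;\bar\ell_i\gamma^\mu(C_9^\sigma+C_{10}^\sigma\gamma_5)\ell_j+\Sigma^\sigma\;\bar\ell_i(C_S^\sigma+C_P^\sigma\gamma_5)\ell_j\Big]+{\rm h.c.},
\end{equation}
where $J^+_\mu=\bar q\gamma_\mu b$, $J^-_\mu=-\bar q\gamma_\mu\gamma_5b$, $\Sigma^+=\bar qb$ and $\Sigma^-=\bar q\gamma_5b$. We group the eight complex coefficients into four vectors, labeled by $\sigma=\pm$ and $a=9,10$:
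\begin{equation}
x^{\sigma,9}=(C_9^\sigma,\,C_S^\sigma)^T,\qquad x^{\sigma,10}=(C_{10}^\sigma,\,C_P^\sigma)^T .
\end{equation}
We also define
\begin{equation}
m_\pm=m_b\mp m_q\,,\qquad \delta_9=\bar\delta_{10}=m_{\ell_i}-m_{\ell_j}\,,\qquad \delta_{10}=\bar\delta_9=m_{\ell_i}+m_{\ell_j}\,.
\end{equation}
The final state $\ell_i^+\ell_j^-$ has eight further coefficients, and we assume no relation between the two sets. When no charges are displayed, the two final states are summed.

\section{$B\to P\ell_i\ell_j$ and $B\to V\ell_i\ell_j$}
\label{sec:mesons}

\subsection{General form of the rate}

For any transition $X$ from a hadron of mass $M$ and lifetime $\tau$ to a hadron of mass $m$, the branching fraction is a sum of four $2\times2$ quadratic forms,
\begin{equation}
\label{eq:blocks}
\Br_X=\sum_{\sigma,a}(x^{\sigma a})^\dagger\,\mathsf M_X^{\sigma a}\,x^{\sigma a}.
\end{equation}
With $q$ the dilepton momentum and $y=m_\sigma\delta_a/q^2$, the matrices are
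\begin{equation}
\label{eq:M}
\mathsf M_X^{\sigma a}\equiv\begin{pmatrix}A&I\\I&S\end{pmatrix}
=\mathcal N\int dq^2\left[L_1^a\,\rho_1^\sigma\begin{pmatrix}1&0\\0&0\end{pmatrix}+L_0^a\,\rho_0^\sigma\begin{pmatrix}y^2&y\\y&1\end{pmatrix}\right].
\end{equation}
Here $\mathcal N=\tau\,\alpha_{\rm em}^2G_F^2|V_{tb}V_{tq}^\ast|^2/(1024\pi^5M^3)$, and
\begin{align}
L_0^a&=\frac{\sqrt{\lambda_\ell}}{q^2}\,(q^2-\bar\delta_a^2)\,,&
L_1^a&=\frac{\sqrt{\lambda_\ell}}{3q^2}\,(q^2-\delta_a^2)\Big(2+\frac{\bar\delta_a^2}{q^2}\Big),\\
\rho_0^\sigma&=\sqrt{s_+s_-}\;\overline{|\langle\Sigma^\sigma\rangle|^2}\,,&
\rho_1^\sigma&=\sqrt{s_+s_-}\;\Pi^{\mu\nu}\,\overline{\langle J^\sigma_\mu\rangle\langle J^\sigma_\nu\rangle^\ast}\,,
\end{align}
where $\lambda_\ell=(q^2-\delta_9^2)(q^2-\delta_{10}^2)$, $s_\pm=(M\pm m)^2-q^2$ and $\Pi^{\mu\nu}=-g^{\mu\nu}+q^\mu q^\nu/q^2$. The bar sums over final and averages over initial hadron spins. The densities $\rho$ are non-negative.

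To derive this, split each current into parts parallel and transverse to $q$. The Ward identity gives $q^\mu\langle J^\sigma_\mu\rangle=m_\sigma\langle\Sigma^\sigma\rangle$. The Dirac equation gives $q_\mu\bar u\gamma^\mu\Gamma_av=\delta_a\,\bar u\Gamma_av$, with $\Gamma_9=1$ and $\Gamma_{10}=\gamma_5$. Apart from the prefactor in Eq.~\eqref{eq:H}, the amplitude is therefore
\begin{equation}
\sum_{\sigma,a}\Big[\big(y\,x_1^{\sigma a}+x_2^{\sigma a}\big)\langle\Sigma^\sigma\rangle\,\bar u\Gamma_av-x_1^{\sigma a}\,\Pi^{\mu\nu}\langle J_\mu^\sigma\rangle\,\bar u\gamma_\nu\Gamma_av\Big].
\end{equation}
After the spin sums and the average over lepton directions, no cross terms survive:
\begin{itemize}
\item The two terms in the bracket carry dilepton angular momentum $0$ and $1$.
\item Terms with different $a$ give a trace with one $\gamma_5$. It is either zero or proportional to $\epsilon^{\mu\nu\rho\lambda}p_{i\rho}p_{j\lambda}$, which averages to zero.
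\item Terms with different $\sigma$ give a pseudoscalar made of the two hadron momenta, which vanishes.
\end{itemize}
The remaining lepton traces are $2(q^2-\bar\delta_a^2)$ for the first term and $\frac23(q^2-\delta_a^2)(2+\bar\delta_a^2/q^2)\,\Pi_{\mu\nu}$ for the second. Multiplying by the phase-space factor $\sqrt{s_+s_-\lambda_\ell}/(256\pi^3M^3q^2)$ gives Eq.~\eqref{eq:M}.

The sign of $I$ is that of $\delta_a$ for every hadron. We absorb it in $x_2^{\sigma a}$ and take $I\geq0$. The two charge assignments then have the same matrices, so the inequalities below hold for each of them and for their sum.

\subsection{Meson matrices}

For a pseudoscalar daughter $P$, parity gives $\mathsf M_P^{-a}=0$. For a vector daughter $V$ it gives $\langle\Sigma^+\rangle=0$, so that $\mathsf M_V^{+a}={\rm diag}(A^+,0)$. The matrices $\mathsf M_P^{+a}$ and $\mathsf M_V^{-a}$ are positive definite.

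Table~\ref{tab:mesons} lists the central values from Ref.~\cite{BJPS}, in whose notation $A^+=a_{9,10}$, $A^-=b_{9,10}$, $S^+=a_{S,P}$, $S^-=b_{S,P}$ and $2I=|c_{9S}|,\,c_{10P}$. The rows labeled $B^0\to\rho^0$ there are as large as those for $B_s\to\bar K^{\ast0}$, which indicates that they do not contain the isospin factor $1/2$. We assign them to $B^+\to\rho^+$. This is the reading that gives the weaker limits.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{
\begin{tabular}{|l|c|c|c|}
\hline
 & $(A,I,S)^+$ & $A^+;\ (A,I,S)^-$ & $A^+;\ (A,I,S)^-$\\ \hline\hline
 & $B^+\to K^+$ & $B^0\to K^{\ast0}$ & $B_s\to\phi$\\ \hline
$e\mu$ & $(18.7,\,1.025,\,26.3)$ & $6.3;\ (31.5,\,0.6,\,9.8)$ & \\
$e\tau$ & $(11.7,\,7.55,\,15.0)$ & $3.1;\ (16.6,\,2.9,\,4.3)$ & \\
$\mu\tau$, $a=9$ & $(11.4,\,6.7,\,14.4)$ & $3.3;\ (17.0,\,2.5,\,4.0)$ & $2.9;\ (17,\,2.8,\,4.5)$\\
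$\mu\tau$, $a=10$ & $(11.8,\,8.25,\,15.5)$ & $2.9;\ (16.0,\,3.2,\,4.4)$ & $2.6;\ (16,\,3.65,\,4.9)$\\ \hline\hline
 & $B^+\to\pi^+$ & $B^+\to\rho^+$ & $B_s\to\bar K^{\ast0}$\\ \hline
$e\mu$ & $(0.65,\,0.0345,\,1.05)$ & $0.27;\ (1.2,\,0.025,\,0.48)$ & \\
$e\tau$ & $(0.45,\,0.285,\,0.66)$ & $0.14;\ (0.66,\,0.14,\,0.22)$ & $0.11;\ (0.65,\,0.145,\,0.23)$\\
$\mu\tau$, $a=9$ & $(0.44,\,0.26,\,0.64)$ & $0.16;\ (0.73,\,0.13,\,0.22)$ & $0.12;\ (0.66,\,0.125,\,0.22)$\\
$\mu\tau$, $a=10$ & $(0.45,\,0.315,\,0.68)$ & $0.14;\ (0.69,\,0.165,\,0.25)$ & $0.10;\ (0.63,\,0.16,\,0.24)$\\ \hline
\end{tabular}}
\caption{\small\sl Meson matrices used in this paper, in units of $10^{-9}$, from Ref.~\cite{BJPS}. For $m_e=0$ the blocks $a=9$ and $a=10$ coincide.}
\label{tab:mesons}
\end{table}

\section{$\Lb\to\Lambda\ell_i\ell_j$ and $\Lb\to n\ell_i\ell_j$ decays}
\label{sec:baryons}

\subsection{Baryon matrices}
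\label{ssec:input}

In terms of the helicity form factors of Refs.~\cite{DM,DLM}, the baryon densities are
\begin{align}
\label{eq:rho}
\frac{\rho_1^+}{\sqrt{s_+s_-}}&=s_-\Big[\frac{(M+m)^2}{q^2}f_+^2+2f_\perp^2\Big],&
\frac{\rho_0^+}{\sqrt{s_+s_-}}&=s_+\frac{(M-m)^2}{m_+^2}f_0^2\,,\nonumber\\
\frac{\rho_1^-}{\sqrt{s_+s_-}}&=s_+\Big[\frac{(M-m)^2}{q^2}g_+^2+2g_\perp^2\Big],&
\frac{\rho_0^-}{\sqrt{s_+s_-}}&=s_-\frac{(M+m)^2}{m_-^2}g_0^2\,.
\end{align}
Both parity sectors thus contain an interference term. The integrated baryon formula of Ref.~\cite{BJPS} has one only for $\sigma=+$, so its table cannot be used here. We evaluate the integrals in Appendix~\ref{app:integrals} and give the results in Table~\ref{tab:baryons}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{
\begin{tabular}{|l|cc|cc|}
\hline
 & \multicolumn{2}{c|}{$\Lb\to\Lambda$} & \multicolumn{2}{c|}{$\Lb\to n$}\\
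 & $(A,I,S)^+$ & $(A,I,S)^-$ & $(A,I,S)^+$ & $(A,I,S)^-$\\ \hline\hline
$e\mu$ & $(12.67,0.43,11.94)$ & $(18.49,0.28,6.14)$ & $(1.007,0.025,0.758)$ & $(1.056,0.020,0.506)$\\
$e\tau$ & $(8.46,3.51,6.91)$ & $(12.67,1.88,3.18)$ & $(0.642,0.220,0.467)$ & $(0.776,0.149,0.282)$\\
$\mu\tau$, $a=9$ & $(8.50,3.15,6.65)$ & $(12.97,1.67,3.03)$ & $(0.652,0.199,0.452)$ & $(0.789,0.133,0.271)$\\
$\mu\tau$, $a=10$ & $(8.38,3.85,7.13)$ & $(12.32,2.09,3.30)$ & $(0.630,0.241,0.480)$ & $(0.760,0.164,0.291)$\\ \hline
\end{tabular}}
\caption{\small\sl Baryon matrices in units of $10^{-9}$, for the central lattice form factors of Refs.~\cite{DM,DLM}.}
\label{tab:baryons}
\end{table}

For $\Lb\to\Lambda$, the sum $2(I^++I^-)$ reproduces the single interference coefficient of Ref.~\cite{BJPS} within its error. The diagonal entries agree to $5\%$, except for $A^-$ in the last row, for which that reference has $13.8$. We show in Sec.~\ref{ssec:bs} that this difference does not affect our limit.

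For $\Lb\to n$ there is an independent check. Setting $C_9=-C_{10}=1$ and using isospin,
\begin{equation}
2(A^++A^-)_{e\ell}=\tau_{\Lb}\Big(\frac{\alpha_{\rm em}|V_{tb}V_{td}^\ast|}{2\pi}\Big)^2\;\frac{\Gamma(\Lb\to p\ell\bar\nu)}{|V_{ub}|^2}\,.
\end{equation}
Table~\ref{tab:baryons} gives $\Gamma/|V_{ub}|^2=25.7~{\rm ps}^{-1}$ for $\ell=\mu$ and $17.7~{\rm ps}^{-1}$ for $\ell=\tau$, which are the central values of Ref.~\cite{DLM}. The $\Lb\to n$ entries of Ref.~\cite{BJPS} would give $16$ and $11~{\rm ps}^{-1}$, and would lead to limits that are too strong.

\subsection{Baryon-meson inequalities}
\label{ssec:ineq}

Let $\mathsf M$ and $\mathsf M'$ be two matrices of the form~\eqref{eq:M}, or real linear combinations of such matrices, with $\mathsf M'$ positive definite. Denote by $\xi_{\min}(\mathsf M,\mathsf M')\leq\xi_{\max}(\mathsf M,\mathsf M')$ the roots of
\begin{equation}
\label{eq:quad}
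\det(\mathsf M-\xi\mathsf M')=(A'S'-I'^2)\,\xi^2-(AS'+SA'-2II')\,\xi+AS-I^2=0\,.
\end{equation}
Let $L=\Lambda$ or $n$ be the daughter baryon, and let $P$ and $V$ be meson modes with the same quark transition and the same leptons. Define
\begin{align}
\label{eq:coeffs}
\beta_{\max}&=\max_a\,\xi_{\max}\big(\mathsf M_L^{-a},\mathsf M_V^{-a}\big),&
\alpha_{\max}&=\max_a\,\xi_{\max}\big(\mathsf M_L^{+a}-\beta_{\max}\mathsf M_V^{+a},\,\mathsf M_P^{+a}\big),\nonumber\\
\beta_{\min}&=\min_a\,\xi_{\min}\big(\mathsf M_L^{-a},\mathsf M_V^{-a}\big),&
\alpha_{\min}&=\min_a\,\xi_{\min}\big(\mathsf M_L^{+a}-\beta_{\min}\mathsf M_V^{+a},\,\mathsf M_P^{+a}\big),
\end{align}
and $\kappa=\max_a\xi_{\max}(\mathsf M_V^{+a},\mathsf M_P^{+a})$. Our main result has two parts.
\begin{itemize}
\item[(i)] For all complex Wilson coefficients,
\begin{equation}
\label{eq:main}
\boxed{\;\alpha_{\min}\,\Br_P+\beta_{\min}\,\Br_V\;\leq\;\Br_L\;\leq\;\alpha_{\max}\,\Br_P+\beta_{\max}\,\Br_V\;}
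\end{equation}
\item[(ii)] For any prescribed values with $\Br_V\geq\kappa\,\Br_P\geq0$, each of the two bounds is attained. In this region no function of $\Br_P$ and $\Br_V$, linear or not, gives a better bound.
\end{itemize}

To prove (i), note that the roots of Eq.~\eqref{eq:quad} are the eigenvalues of $\mathsf M'^{-1/2}\mathsf M\,\mathsf M'^{-1/2}$. Hence $\xi\mathsf M'-\mathsf M$ is positive semidefinite for $\xi\geq\xi_{\max}$, and it has a null vector for $\xi=\xi_{\max}$. From Eq.~\eqref{eq:blocks} and $\mathsf M_P^{-a}=0$,
\begin{align}
\label{eq:diff}
\alpha_{\max}\Br_P+\beta_{\max}\Br_V-\Br_L={}&\sum_a(x^{-a})^\dagger\big[\beta_{\max}\mathsf M_V^{-a}-\mathsf M_L^{-a}\big]x^{-a}\nonumber\\
&+\sum_a(x^{+a})^\dagger\big[\alpha_{\max}\mathsf M_P^{+a}-(\mathsf M_L^{+a}-\beta_{\max}\mathsf M_V^{+a})\big]x^{+a}.
\end{align}
By Eq.~\eqref{eq:coeffs} all four matrices in brackets are positive semidefinite, which is the upper bound.

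To prove (ii), keep in each sector $\sigma$ only a block $a$ that realizes the maximum in Eq.~\eqref{eq:coeffs}, and take $x^{\sigma a}$ along the null vector of the corresponding bracket. Then Eq.~\eqref{eq:diff} vanishes for any normalization of the two vectors. Normalize $x^+$ to give the prescribed $\Br_P$. Its contribution to $\Br_V$ is at most $\kappa\Br_P$. The rest of $\Br_V$ is supplied by normalizing $x^-$, which does not enter $\Br_P$.

For the lower bound the same steps apply with minima in place of maxima, and the brackets are negative semidefinite.

\subsection{Numerical significance}
\label{ssec:numbers}

The coefficients follow from Tables~\ref{tab:mesons} and~\ref{tab:baryons}. As an example, take $\Lb\to\Lambda\mu\tau$ with $P=K$ and $V=\phi$. For $\sigma=-$ and $a=10$, Eq.~\eqref{eq:quad} reads $65.08\,\xi^2-97.91\,\xi+36.29=0$, with roots $0.661$ and $0.843$. The roots for $a=9$ are $0.668$ and $0.796$, so $\beta_{\max}=0.843$. Subtracting $\beta_{\max}\mathsf M_V^{+a}$ lowers the baryon entry $A^+$ to $6.05$ for $a=9$ and to $6.19$ for $a=10$. The larger roots with respect to $\mathsf M_K^{+a}$ are then $0.551$ and $0.555$, so $\alpha_{\max}=0.555$. Table~\ref{tab:coeffs} collects all the cases. In each of them $\kappa<0.5$.

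\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cc|cc|cc|}
\hline
Decay & $P$ & $V$ & $\alpha_{\min}$ & $\beta_{\min}$ & $\alpha_{\max}$ & $\beta_{\max}$\\ \hline\hline
$\Lb\to\Lambda e\mu$ & $B^+\to K^+$ & $B^0\to K^{\ast0}$ & 0.45 & 0.58 & 0.47 & 0.63\\
$\Lb\to\Lambda e\tau$ & $B^+\to K^+$ & $B^0\to K^{\ast0}$ & 0.46 & 0.72 & 0.53 & 0.81\\
$\Lb\to\Lambda\mu\tau$ & $B^+\to K^+$ & $B^0\to K^{\ast0}$ & 0.45 & 0.72 & 0.53 & 0.83\\
$\Lb\to\Lambda\mu\tau$ & $B^+\to K^+$ & $B_s\to\phi$ & 0.45 & 0.66 & 0.56 & 0.85\\ \hline
$\Lb\to ne\mu$ & $B^+\to\pi^+$ & $B^+\to\rho^+$ & 0.72 & 0.87 & 1.12 & 1.06\\
$\Lb\to ne\tau$ & $B^+\to\pi^+$ & $B^+\to\rho^+$ & 0.70 & 1.16 & 1.08 & 1.35\\
$\Lb\to n\mu\tau$ & $B^+\to\pi^+$ & $B^+\to\rho^+$ & 0.70 & 1.07 & 1.10 & 1.27\\
$\Lb\to ne\tau$ & $B^+\to\pi^+$ & $B_s\to\bar K^{\ast0}$ & 0.70 & 1.15 & 1.21 & 1.33\\
$\Lb\to n\mu\tau$ & $B^+\to\pi^+$ & $B_s\to\bar K^{\ast0}$ & 0.70 & 1.15 & 1.24 & 1.34\\ \hline
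\end{tabular}
\caption{\small\sl Coefficients of Eq.~\eqref{eq:main} for central hadronic input. The lower ones are rounded down and the upper ones up.}
\label{tab:coeffs}
\end{table}

For $b\to s$ the two bounds are close to each other. The first three rows imply, for $\ell=e,\mu$,
\begin{align}
\label{eq:sumrule}
\Br(\Lb\to\Lambda\ell\tau)&=\big[0.49\,\Br(B^+\to K^+\ell\tau)+0.77\,\Br(B^0\to K^{\ast0}\ell\tau)\big](1+\Delta),&|\Delta|&\leq0.09,\nonumber\\
\Br(\Lb\to\Lambda e\mu)&=\big[0.46\,\Br(B^+\to K^+e\mu)+0.60\,\Br(B^0\to K^{\ast0}e\mu)\big](1+\Delta),&|\Delta|&\leq0.05.
\end{align}
Once the two meson rates are known, all the remaining dependence on the sixteen complex couplings is contained in $\Delta$. A meson signal would thus guarantee a baryon signal that no cancellation can remove. Conversely, one limit on $\Lb\to\Lambda\ell\tau$ would bound $B\to K\ell\tau$ and $B\to K^\ast\ell\tau$ by $2.3$ and $1.4$ times its value.

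The narrowness of the band is a numerical property of the form factors, and we claim no symmetry behind it. Without scalar couplings and lepton masses the blocks become numbers, and Eq.~\eqref{eq:main} collapses to the identity of Ref.~\cite{KMS}. For left-handed couplings the kaon term then supplies a fraction $0.29$ of the baryon rate, in agreement with the value $0.26(5)$ of Ref.~\cite{Iguro}.

Hadronic uncertainties are not included in $\Delta$. They are easy to bound, because each rate is a non-negative combination of the densities $\rho$. If the baryon and meson densities differ from their central values by fractions of at most $\epsilon_L$ and $\epsilon_M$, Eq.~\eqref{eq:main} holds with its right side multiplied by $(1+\epsilon_L)/(1-\epsilon_M)$ and its left side by $(1-\epsilon_L)/(1+\epsilon_M)$. The errors of the diagonal $b\to s$ entries in Ref.~\cite{BJPS} reach about $16\%$ for the baryon and $10\%$ for the mesons. Adding these in quadrature, we assign $20\%$ to the coefficients.

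\section{Indirect bounds on $\Lb$ decays}
\label{sec:bounds}

\subsection{Combining the searches}
\label{ssec:stat}

The upper bound has the form $\Br_L\leq\theta\equiv\sum_kw_kb_k$, with $w_k>0$ and with $b_k$ the separately measured meson branching fractions. A confidence limit on the single parameter $\theta$ is therefore a limit on $\Br_L$ with at least the same coverage, whatever the couplings. This avoids a fit of the Wilson coefficients, in which the usual asymptotic formulae fail near the origin because the rates are quadratic.

Let $\hat b_k$ be the best fit of search $k$, not constrained to be positive, and $U_k$ its upper limit. Let $t_k(b)=-2\ln[\mathcal L_k(b)/\mathcal L_k(\hat b_k)]$. For independent searches, the one-sided profile-likelihood limit is $\theta_{\rm lim}=\max\{\theta:\sum_kt_k\leq Z^2\}$, with $Z=1.282$ at $90\%$~CL and $Z=1.645$ at $95\%$~CL. Its coverage is exact for Gaussian likelihoods and asymptotic otherwise~\cite{Cowan}. We do not have the full likelihoods, and assume only that:
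\begin{itemize}
\item[(a)] $t_k(U_k)\geq Z^2$. This holds asymptotically for one-sided, CL$_s$ and Feldman-Cousins limits.
\item[(b)] $t_k''$ is positive and non-increasing. This holds for a Gaussian. It also holds for an extended likelihood with known signal and background densities $s_e$ and $n_e$ at the events $e$, since then $t''=2\sum_es_e^2/(b\,s_e+n_e)^2$. We assume that profiling the nuisance parameters preserves it.
\end{itemize}
Under these conditions,
\begin{equation}
\label{eq:comb}
\theta_{\rm lim}\leq c+d\,,\qquad c=\sum_kw_k\hat b_k\,,\qquad d=\Big[\sum_kw_k^2(U_k-\hat b_k)^2\Big]^{1/2}.
\end{equation}
The right side is the square-and-add rule known in statistics~\cite{Zou}. To see that it is an upper bound, write
\begin{equation}
\frac{t_k(b)}{(b-\hat b_k)^2}=\int_0^1du\,(1-u)\,t_k''\big(\hat b_k+u(b-\hat b_k)\big),
\end{equation}
which is non-increasing in $b$ by (b). In the region $\sum_kt_k\leq Z^2$, convexity and (a) give $b_k\leq U_k$. Hence $t_k\geq Z^2u_k^2$ there, where $u_k=\max(b_k-\hat b_k,0)/(U_k-\hat b_k)$. It follows that $\sum_ku_k^2\leq1$, and the Cauchy-Schwarz inequality gives $\theta\leq c+\sum_kw_k(U_k-\hat b_k)u_k\leq c+d$.

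Since $\partial(c+d)/\partial\hat b_k=w_k[1-w_k(U_k-\hat b_k)/d]\geq0$, raising a central value is conservative. We replace negative $\hat b_k$ by zero. When the central values are unavailable we set $\hat b_k=U_k$, which gives the linear sum $\sum_kw_kU_k$.

The hadronic error can be included by multiplying $\theta$ by $e^{\epsilon\eta}$ and adding $\eta^2$ to $\sum_kt_k$. The same argument then gives $\theta\leq c+d\sqrt{1-\eta^2/Z^2}\leq(c+d)\exp\{-d\,\eta^2/[2Z^2(c+d)]\}$. Maximizing over $\eta$, the limit grows at most by the factor
\begin{equation}
\label{eq:had}
\exp\big[\epsilon^2Z^2(c+d)/(2d)\big].
\end{equation}

\subsection{$b\to s$ modes}
\label{ssec:bs}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
Mode & $\hat b_k\times10^5$ & $U_k\times10^5$ & $w_k$ & Ref.\\ \hline\hline
$B^+\to K^+\tau^+\mu^-$ & $-0.41$ & $0.59\ (0.87)$ & 0.56 & \cite{Belle}\\
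$B^+\to K^+\tau^-\mu^+$ & $0.63$ & $2.45\ (2.97)$ & 0.56 & \cite{Belle}\\
$B_s\to\phi\mu\tau$ & $0.41$ & $1.0\ (1.1)$ & 0.91 & \cite{LHCbphi}\\ \hline
$B^+\to K^+\tau^+e^-$ & $0.23$ & $1.51\ (1.87)$ & 0.53 & \cite{Belle}\\
$B^+\to K^+\tau^-e^+$ & $-0.18$ & $1.53\ (2.01)$ & 0.53 & \cite{Belle}\\
$B^0\to K^{\ast0}\tau^+e^-$ & $0.18$ & $0.49\ (0.59)$ & 0.81 & \cite{LHCbKstaue}\\
$B^0\to K^{\ast0}\tau^-e^+$ & $0.17$ & $0.59\ (0.71)$ & 0.81 & \cite{LHCbKstaue}\\ \hline
\end{tabular}
\caption{\small\sl Input to Eq.~\eqref{eq:comb} at $90\,(95)\%$~CL. The Belle central values are the yields $-2.1$, $2.3$, $1.5$, $-1.1$, divided by the efficiencies $(6.4,4.6,8.4,7.9)\times10^{-4}$ and by $7.94\times10^8$ charged $B$ mesons. Belle gives $90\%$~CL limits only, and we obtain the $95\%$~CL entries by Gaussian rescaling of $U_k-\hat b_k$.}
\label{tab:data}
\end{table}

The data for the $\tau$ modes are in Table~\ref{tab:data}. As in Ref.~\cite{BJPS}, we use the limits as published and neglect the dependence of the efficiencies on the couplings. For the benchmark couplings studied by LHCb, this dependence reaches $16\%$ in $B^0\to K^{\ast0}e\tau$~\cite{LHCbKstaue} and $46\%$ in $B^0\to K^{\ast0}e\mu$~\cite{LHCbKsmue}. It is already part of the systematic error for $B_s\to\phi\mu\tau$.

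\begin{itemize}
\item $\Lb\to\Lambda\mu\tau$. We first recover the earlier bound. The charge-summed $95\%$~CL limits are $3.84\times10^{-5}$ for $K$ and $2.18\times10^{-5}$ for $K^\ast$~\cite{LHCbKstaumu}, and the third row of Table~\ref{tab:coeffs} gives $3.8\times10^{-5}$. There is no room to improve on this with the same prescription and data. The point $|C_{10}^+|^2=3250$, $|C_{10}^-|^2=770$ respects both limits and that on $B_s\to\mu\tau$, and it gives $3.7\times10^{-5}$.

A stronger input is $B_s\to\phi\mu\tau$. The LHCb limit of $1.0\times10^{-5}$ already refers to the sum over lepton charges~\cite{LHCbphi}, whereas Ref.~\cite{BJPS} lists twice this value and does not use it in the bound. The measured rate is integrated over time, and equals the one in Eq.~\eqref{eq:blocks} times $(1+A_{\Delta\Gamma}y_s)/(1-y_s^2)$, with $|A_{\Delta\Gamma}|\leq1$ and $y_s\simeq0.065$~\cite{DeBruyn}. The least favorable case gives the weight $0.85\,(1+y_s)\leq0.91$. The linear sum at $95\%$~CL is then $3.2\times10^{-5}$. In Eq.~\eqref{eq:comb} we have $c=0.73\times10^{-5}$ and $d=1.20\,(1.53)\times10^{-5}$, so that
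\begin{equation}
\label{eq:mutau}
\Br(\Lb\to\Lambda\mu\tau)<1.9\,(2.3)\times10^{-5}\qquad\text{at }90\,(95)\%\text{ CL}.
\end{equation}

\item $\Lb\to\Lambda e\tau$. The vector mode that was missing in 2024 has since been searched for~\cite{LHCbKstaue}. Here $c=0.41\times10^{-5}$ and $d=1.14\,(1.48)\times10^{-5}$, which gives
\begin{equation}
\label{eq:etau}
\Br(\Lb\to\Lambda e\tau)<1.5\,(1.9)\times10^{-5}\qquad\text{at }90\,(95)\%\text{ CL}.
\end{equation}

\item $\Lb\to\Lambda e\mu$. The charge-summed limits are $13.4\,(18.3)\times10^{-9}$ for $K$~\cite{LHCbKmue} and $10.1\,(11.7)\times10^{-9}$ for $K^\ast$~\cite{LHCbKsmue}. Lacking central values, we use the linear sum and obtain $1.3\,(1.6)\times10^{-8}$. This is consistent with Ref.~\cite{BJPS} and does not improve on it. What is new in this channel is Eq.~\eqref{eq:sumrule}.
\end{itemize}

The limits~\eqref{eq:mutau} and~\eqref{eq:etau} use central hadronic input. With $\epsilon=0.2$ in Eq.~\eqref{eq:had} they become $2.0\,(2.4)\times10^{-5}$ and $1.6\,(2.0)\times10^{-5}$. Doubling the positive Belle central values raises the $90\%$~CL limits by at most $4\%$. Using the entry $13.8$ mentioned in Sec.~\ref{ssec:input} changes $(\alpha_{\max},\beta_{\max})$ to $(0.52,0.96)$ and moves Eq.~\eqref{eq:mutau} by less than $2\%$.

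\subsection{$b\to d$ modes}

\begin{itemize}
\item $\Lb\to ne\mu$. A limit on the vector mode does exist, since CLEO found $\Br(B\to\rho e\mu)<3.2\times10^{-6}$ at $90\%$~CL~\cite{CLEO}. It combines charged and neutral decays. We apply it to the smaller, neutral one, and use $\Br(B^+\to\rho^+)=2(\tau_{B^+}/\tau_{B^0})\,\Br(B^0\to\rho^0)=2.16\,\Br(B^0\to\rho^0)$. With $\Br(B^+\to\pi^+e\mu)<1.8\times10^{-9}$~\cite{LHCbpi}, the linear sum gives, for arbitrary couplings,
\begin{equation}
\Br(\Lb\to ne\mu)<7.3\times10^{-6}\qquad\text{at }90\%\text{ CL}.
\end{equation}

\item $\Lb\to n\ell\tau$. We know of no direct search for a vector mode, so an assumption is needed. If the dimension-six SMEFT describes the LHC dilepton tails, then $\Br(B^0\to\rho^0\mu\tau)<7\times10^{-5}$ and $\Br(B^0\to\rho^0e\tau)<1.4\times10^{-4}$ at $95\%$~CL~\cite{DFPS}. The direct limits on $B^+\to\pi^+\mu\tau$ and $B^+\to\pi^+e\tau$~\cite{BaBar}, as converted to $95\%$~CL in Ref.~\cite{DFPS}, are $9.4\times10^{-5}$ and $9.8\times10^{-5}$. With the same isospin factor, the linear sums are
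\begin{equation}
\Br(\Lb\to n\mu\tau)<3.0\times10^{-4},\qquad\Br(\Lb\to ne\tau)<5.1\times10^{-4}.
\end{equation}
\end{itemize}

Existing data could remove the SMEFT assumption. The decay $B_s\to\bar K^{\ast0}\ell\tau$ has the same visible particles as $B^0\to K^{\ast0}\ell\tau$. Its peak is displaced by only $87$~MeV, while the signal regions of Refs.~\cite{LHCbKstaumu,LHCbKstaue} are $1.8$~GeV wide. Those searches therefore constrain $\Br(B^0)+r\,(f_s/f_d)\,\Br(B_s)$, where $r$ is the fitted yield per $B_s$ decay relative to that per $B^0$ decay. We take $f_s/f_d=0.24$~\cite{fsfd}, and for $\mu\tau$ and $e\tau$ the $90\%$~CL limits $(1.82,\,1.08)\times10^{-5}$ on the $K^\ast$ modes and $(7.2,\,7.5)\times10^{-5}$ on the pion modes~\cite{BaBar}. The last two rows of Table~\ref{tab:coeffs} then give
\begin{equation}
\label{eq:recast}
\Br(\Lb\to n\mu\tau)\lesssim\Big(8.9+\frac{10.2}{r}\Big)\times10^{-5},\qquad
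\Br(\Lb\to ne\tau)\lesssim\Big(9.1+\frac{6.0}{r}\Big)\times10^{-5}.
\end{equation}
We expect $r$ to be close to one, but establishing this requires the detector simulation. Equation~\eqref{eq:recast} is thus conditional, and we leave it out of the summary in Table~\ref{tab:results}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|cc|}
\hline
Decay & Ref.~\cite{BJPS}, $95\%$ CL & This work, $90\%$ CL & This work, $95\%$ CL\\ \hline\hline
$\Lb\to\Lambda e\mu$ & $1.4\times10^{-8}$ & $1.3\times10^{-8}$ & $1.6\times10^{-8}$\\
$\Lb\to\Lambda e\tau$ & -- & $1.5\times10^{-5}$ & $1.9\times10^{-5}$\\
$\Lb\to\Lambda\mu\tau$ & $3.8\times10^{-5}$ & $1.9\times10^{-5}$ & $2.3\times10^{-5}$\\ \hline
$\Lb\to ne\mu$ & -- & $7.3\times10^{-6}$ & --\\
$\Lb\to ne\tau$ & -- & -- & $5.1\times10^{-4}\ ^\dagger$\\
$\Lb\to n\mu\tau$ & -- & -- & $3.0\times10^{-4}\ ^\dagger$\\ \hline
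\end{tabular}
\caption{\small\sl Upper limits, summed over lepton charges, for central hadronic input. The entries with a dagger assume the SMEFT at LHC energies. The others hold for all couplings in Eq.~\eqref{eq:H}.}
\label{tab:results}
\end{table}

\section{Conclusion}
\label{sec:conclusion}

We have bounded the LFV branching fractions of $\Lb$ from both sides by linear combinations of two meson branching fractions. The inequalities~\eqref{eq:main} hold for all couplings in the Hamiltonian~\eqref{eq:H}, and they are attained whenever $\Br_V\geq\kappa\Br_P$. For $b\to s$ and central form factors they fix the baryon rate to $9\%$ in the $\tau$ channels and to $5\%$ in the $e\mu$ channel, which is less than the present hadronic error. A measurement well outside this band would point to tensor operators, to light new particles or to a problem with the form factors.

The linear form also allows the searches to be combined, under the conditions stated in Sec.~\ref{ssec:stat}. Together with $B_s\to\phi\mu\tau$, this lowers the $95\%$~CL bound on $\Br(\Lb\to\Lambda\mu\tau)$ from $3.8\times10^{-5}$ to $2.3\times10^{-5}$. Of the four channels left open in Ref.~\cite{BJPS}, $\Lb\to\Lambda e\tau$ and $\Lb\to ne\mu$ are now bounded for arbitrary couplings. The two modes $\Lb\to n\ell\tau$ are bounded only within the SMEFT, and adding a $B_s$ component to the existing $K^{\ast0}\ell\tau$ fits would lift that restriction.

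\appendix
\section{Baryon form factors and integrals}
\label{app:integrals}

We use the nominal fits of Refs.~\cite{DM,DLM},
\begin{equation}
f(q^2)=\frac{a_0+a_1z}{1-q^2/m_{\rm pole}^2}\,,\qquad z=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t_0}}{\sqrt{t_+-q^2}+\sqrt{t_+-t_0}}\,,\qquad t_0=(M-m)^2,
\end{equation}
with $\sqrt{t_+}=5.773$~GeV for $\Lambda$ and $5.414$~GeV for $n$. The parameters are:
\begin{center}
\small
\begin{tabular}{|c|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{$\Lb\to\Lambda$} & \multicolumn{3}{c|}{$\Lb\to n$}\\
 & $a_0$ & $a_1$ & $m_{\rm pole}$ [GeV] & $a_0$ & $a_1$ & $m_{\rm pole}$ [GeV]\\ \hline
$f_+$ & 0.4221 & $-1.1386$ & 5.416 & 0.4382 & $-0.6452$ & 5.325\\
$f_\perp$ & 0.5182 & $-1.3495$ & 5.416 & 0.5389 & $-0.8069$ & 5.325\\
$f_0$ & 0.3725 & $-0.9389$ & 5.711 & 0.4189 & $-0.7862$ & 5.655\\
$g_+$ & 0.3563 & $-1.0612$ & 5.750 & 0.3912 & $-0.8167$ & 5.706\\
$g_\perp$ & 0.3563 & $-1.1357$ & 5.750 & 0.3912 & $-0.9061$ & 5.706\\
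$g_0$ & 0.4028 & $-1.0290$ & 5.367 & 0.4526 & $-0.7817$ & 5.279\\ \hline
\end{tabular}
\end{center}
The masses in GeV are $M=5.6196$, $m_\Lambda=1.1157$, $m_n=0.9396$, $m_b=4.20$, $m_s=0.077$ and $m_d=0$. We take $\tau_{\Lb}=1.471$~ps and $\alpha_{\rm em}=1/128$, together with the values $|V_{tb}V_{ts}^\ast|=0.0396$ and $|V_{tb}V_{td}^\ast|=0.0084$ quoted in Ref.~\cite{BJPS}. This gives $\mathcal N=5.233\times10^{-13}~{\rm GeV}^{-8}$ for $\Lambda$ and $2.355\times10^{-14}~{\rm GeV}^{-8}$ for $n$.

After the substitution $q^2=t_0-Du^2$, each integrand in Eq.~\eqref{eq:M} is $u^2$ times an even function of $u$. The nine-point Gauss-Legendre rule on $[-1,1]$ then needs only four evaluations, which can be done by hand:
\begin{gather}
\int dq^2\,F(q^2)\simeq D\sum_{k=1}^4W_k\,F(t_0-Du_k^2)\,,\\
u_k^2=(0.10514,\,0.37622,\,0.69895,\,0.93733),\quad W_k=(0.20256,\,0.31970,\,0.30206,\,0.15737).\nonumber
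\end{gather}
We use $D=t_0$ for $e\mu$ and $D=t_0-m_\tau^2$ for $\ell\tau$, and keep the muon and $\tau$ masses in $L_{0,1}^a$ and $y$. The nodes (in GeV$^2$) and the densities~\eqref{eq:rho} (in GeV$^4$) are:
\begin{center}
\small
\begin{tabular}{|c|c|cccc||c|cccc|}
\hline
 & \multicolumn{5}{c||}{$\Lb\to\Lambda$} & \multicolumn{5}{c|}{$\Lb\to n$}\\
 & $q^2$ & $\rho_1^+$ & $\rho_1^-$ & $\rho_0^+$ & $\rho_0^-$ & $q^2$ & $\rho_1^+$ & $\rho_1^-$ & $\rho_0^+$ & $\rho_0^-$\\ \hline
$e\mu$ & 18.15 & 89.0 & 314.0 & 142.8 & 39.0 & 19.60 & 143.9 & 373.5 & 190.7 & 74.9\\
 & 12.65 & 212.2 & 258.3 & 115.5 & 77.2 & 13.66 & 298.0 & 261.2 & 129.4 & 114.2\\
 & 6.107 & 262.6 & 185.9 & 68.1 & 62.1 & 6.594 & 399.6 & 183.1 & 70.7 & 86.5\\
 & 1.271 & 681 & 357 & 44.9 & 45.9 & 1.373 & 1219 & 383 & 46.1 & 66.3\\ \hline
$\ell\tau$ & 18.48 & 74.6 & 306.0 & 139.2 & 33.1 & 19.93 & 124.8 & 370.4 & 189.2 & 66.1\\
 & 13.84 & 199.2 & 278.5 & 125.6 & 75.9 & 14.85 & 283.2 & 285.7 & 143.2 & 116.0\\
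 & 8.314 & 240.8 & 199.7 & 81.9 & 69.2 & 8.800 & 352.5 & 193.7 & 85.1 & 96.0\\
 & 4.231 & 304.8 & 190.6 & 58.0 & 55.7 & 4.332 & 505 & 194.8 & 58.7 & 77.3\\ \hline
\end{tabular}
\end{center}
Inserting these in Eq.~\eqref{eq:M} gives Table~\ref{tab:baryons}. The two $\Lb\to p\ell\bar\nu$ widths in Sec.~\ref{ssec:input} are reproduced to better than $1\%$, which indicates that the quadrature error is negligible next to the form factor errors.

\end{document}
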